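\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spherical harmonics on weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the inverse spectral theorem of Guillemin,
Uribe and Wang for weighted projective spaces with three or four pairwise
relatively prime weights. For four weights we also show that one can
``hear'' the weights themselves, and not only their pairwise sums.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix positive integers $N_1\le\dots\le N_d$, with $d\ge2$, and let
$e^{i\theta}\in S^1$ act on $\CC^d$ by multiplying the $j$th coordinate by
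$e^{iN_j\theta}$. The orbit space of the unit sphere,
\[
X=S^{2d-1}/S^1,
\]
is the weighted projective space with weights $N=(N_1,\dots,N_d)$. The round
metric makes it a Riemannian orbifold. Our weights will always be pairwise
relatively prime. One can ``hear'' a quantity if it takes the same value on
any two such spaces whose Laplace spectra agree, multiplicities included.

Abreu, Dryden, Freitas and Godinho \cite{ADFG} asked whether one can hear the
weights. For $d=3$ and K\"ahler metrics they recovered them from the heat
invariants of functions and $1$-forms. Guillemin, Uribe and Wang considered
the quotient of the round metric and used functions alone. Their main theorem
\cite[Theorem 5.2]{GUW} says that for $d=3$ one hears the weights, and that
for $d=4$ one hears the six sums $N_j+N_k$, which leave at most two candidates
for the weights. Their proof, the only one we know of, goes through a
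wave-trace formula for orbifolds, a classification of closed geodesics by
isotropy groups on a Grassmannian, and a case analysis involving clean
families of geodesics. (A later result in \cite{DGS} recovers distinct prime
weights from different data, the asymptotic equivariant spectrum.)

The proof given here needs only spherical harmonics and the residue theorem.
From the generating function of the multiplicities we read off two things: an
integral $V$, which is essentially the volume of $X$, and the set of those
sums $N_j+N_k$ that exceed half of the largest one. These sums come from
simple poles. We never have to detect the smaller sums, or find how often a
sum occurs, because a monotonicity property of $V$ makes up for them. A closed
formula for $V$ then separates the two candidates left in \cite{GUW} for
$d=4$. We also allow weights equal to $1$, which the standing assumptions of
\cite{GUW} exclude.

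The tools are not new. Studying a spectral generating function at roots of
unity is the method of Ikeda and Yamamoto for lens spaces \cite{IY}. Our
generating function is the Hilbert series of Herbig and Seaton \cite{HS}, who
expand it in residues and compute its first Laurent coefficients at $1$, the
leading one being $V$ up to normalization. We derive the little that we need
of this. The idea of listening for the largest pairwise sums comes from
\cite{GUW}, where they appear as the shortest closed geodesics. What we add is
the way these sums are combined with the volume.

The generating function is introduced in \S2 and its singularities are
examined in \S3. The monotonicity of $V$ is proved in \S4, and the main
result, Theorem \ref{main}, in \S5. As in \cite[\S2]{GUW}, the Laplacian of
$X$ means the Laplacian of the sphere acting on invariant functions. The
appendix, which is not needed for the theorem in the setting of \cite{GUW},
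contains the closed formula for $V$ and shows that the results also hold for
the Laplace--Beltrami operator of the quotient metric.

\section{The generating function of the spectrum}

Let $h_m$ be the number of invariant monomials $z^\alpha\bar z^\beta$ of degree
$m$, that is, of those with $\sum_j N_j(\alpha_j-\beta_j)=0$. Put $h_m=0$ for
$m<0$. The eigenspaces of the Laplacian of $S^{2d-1}$ are the spaces
$\mathcal H_m$ of harmonic homogeneous polynomials of degree $m$, with
eigenvalues $\lambda_m=m(m+2d-2)$. The space of all homogeneous polynomials of
degree $m$ splits equivariantly as
$\mathcal P_m=\mathcal H_m\oplus|z|^2\mathcal P_{m-2}$. Hence $\lambda_m$ has
multiplicity $h_m-h_{m-2}$ on $X$. Since
\begin{equation}\label{h2}
h_0=1,\qquad h_1=0,\qquad h_2=\#\{(j,k):N_j=N_k\}\ge d,
\end{equation}
the first positive eigenvalue is $4d$. So the spectrum determines $d$, and
then the series $H(t)=\sum_m h_mt^m$. Expansion in geometric series gives
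Molien's formula
\begin{equation}\label{molien}
H(t)=\frac1{2\pi i}\oint_{|w|=1}
\frac{dw}{w\prod_{j=1}^d(1-tw^{N_j})(1-tw^{-N_j})},\qquad |t|<1.
\end{equation}

We first let $t$ increase to $1$. With $w=e^{i\theta}$ the formula reads
\[
H(t)=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{d\theta}{\prod_j\bigl((1-t)^2+4t\sin^2(N_j\theta/2)\bigr)}.
\]
The weights have no common factor, so the sines have no common zero on
$\pi/N_d\le|\theta|\le\pi$. This range therefore contributes
$O((1-t)^{2-2d})$. On the remaining range substitute $\theta=(1-t)u$. There
$|\sin(N_j\theta/2)|\ge N_j|\theta|/\pi$, so dominated convergence applies and
gives
\begin{equation}\label{vol}
\lim_{t\uparrow1}\,2(1-t)^{2d-1}H(t)
=\frac1\pi\int_\RR\frac{du}{\prod_j(1+N_j^2u^2)}=:V(N).
\end{equation}
(By Weyl's law $V$ is the volume of $X$ up to a factor depending on $d$, but
we will not use this.) We have shown:

\begin{proposition}\label{basic}
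One can hear $d$, the function $H$ and the number $V$. By \eqref{h2} one can
also hear whether the weights are distinct.
\end{proposition}

\section{Singularities at roots of unity}

Let $n\ge3$ be an integer and $\zeta=e^{2\pi i/n}$. We call $n$
\emph{resonant} if $H(r\zeta)$ is unbounded as $r\uparrow1$. This is an
audible property. A \emph{pair} will mean a set $\{j,k\}$ of two different
indices, and its \emph{sum} is $N_j+N_k$. Let $s=N_{d-1}+N_d$ be the largest
sum.

\begin{lemma}\label{poles}
{\rm(a)} A resonant integer divides the sum of some pair.

{\rm(b)} Let $n\ge3$ and $n>s/2$. Suppose that $n$ is the sum of exactly one
pair, or that $d=4$ and $n$ is the sum of exactly two pairs, which are
disjoint. Then $n$ is resonant.
\end{lemma}

\begin{proof}
Put $t=r\zeta$ in \eqref{molien}, with $0<r<1$. The integrand is regular at
$w=0$. Its poles inside and outside the unit circle are, respectively,
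\[
w=r^{1/N_j}\omega\quad(\omega^{N_j}=\zeta)
\qquad\text{and}\qquad
w=r^{-1/N_k}\omega\quad(\omega^{-N_k}=\zeta),
\]
and $H(t)$ is the sum of the residues at the inner ones. Group the inner poles
according to their limit $\omega$ as $r\uparrow1$. If no outer pole tends to
$\omega$, the contribution of the group is an integral over a small fixed
circle about $\omega$, and so stays bounded. Thus only the \emph{pinch points}
matter, those $\omega$ for which
\begin{equation}\label{pinch}
\omega^{N_j}=\zeta=\omega^{-N_k}\quad\text{for some } j,k.
\end{equation}
Here $j\ne k$, because $\zeta^2\neq1$. Moreover
$\zeta^{N_j+N_k}=\omega^{-N_kN_j}\omega^{N_jN_k}=1$, so $n$ divides $N_j+N_k$.
This proves (a).

In (b) we have $2n>s$, so \eqref{pinch} forces $N_j+N_k=n$ and $\omega^n=1$.
Conversely, if $\{j,k\}$ has sum $n$ then $N_j$ is prime to $n$, so
\eqref{pinch} has exactly one solution $\omega=\omega_{jk}$. Note that
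$\omega_{kj}=\overline{\omega_{jk}}$. No third index $l$ has
$\omega^{N_l}=\zeta^{\pm1}$, since then $\{l,k\}$ or $\{j,l\}$ would also have
sum $n$. Hence the only inner pole tending to $\omega$ is $w=r^{1/N_j}\omega$.
It is simple, with residue
\[
\frac{1}{N_j(1-t^2)}\prod_{l\ne j}\frac1{(1-tw^{N_l})(1-tw^{-N_l})}.
\]
As $r\uparrow1$ we have
\[
1-tw^{N_k}=1-r^{n/N_j}\sim\frac{n(1-r)}{N_j},
\qquad 1-tw^{-N_k}\to1-\zeta^2,
\]
while for $l\ne j,k$ the $l$th denominator tends to
$2\zeta\re(\zeta-\omega^{N_l})\ne0$. Summing over the ordered pairs $(j,k)$
with sum $n$, we get
\begin{equation}\label{residue}
\lim_{r\uparrow1}\,(1-r)H(r\zeta)=
\frac{(2\zeta)^{2-d}}{n(1-\zeta^2)^2}
\sum_{(j,k)}\ \prod_{l\ne j,k}\frac1{\re(\zeta-\omega_{jk}^{N_l})}.
\end{equation}
If there is one pair, the sum consists of two equal nonzero terms. If there
are two disjoint pairs and $d=4$, each product runs over two indices $l,l'$
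with $N_l+N_{l'}=n$. Then $\omega_{jk}^{N_l}$ and $\omega_{jk}^{N_{l'}}$ are
conjugate, so each product is the square of a nonzero real number. In both
cases the limit is not zero.
\end{proof}

Suppose now that $d$ is $3$ or $4$ and the weights are distinct. Then two
pairs with the same sum are disjoint, and $s/2>2$. By the lemma, $s$ is the
largest resonant integer, and an integer greater than $s/2$ is resonant exactly
when it is a sum. This gives:

\begin{proposition}\label{sigma}
If $d$ is $3$ or $4$ and the weights are distinct, one can hear the set
\[
\Sigma=\{N_j+N_k\ :\ j<k,\ \ N_j+N_k>s/2\}.
\]
\end{proposition}

The elements of $\Sigma$ are taken without multiplicity. Since $N_d\ge s/2$,
they include all the sums $N_j+N_d$ with $j<d$.

\section{The volume as a function of the weights}

It is clear from \eqref{vol} that $V$ is strictly decreasing in each weight.
We need to know that it is also monotone when the sums $N_j+N_d$ are held
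fixed. The argument is the usual one for densities with a monotone likelihood
ratio.

\begin{lemma}\label{mono}
For $d\ge3$, the numbers $N_1+N_d,\dots,N_{d-1}+N_d$ and $V(N)$ determine $N$.
\end{lemma}

\begin{proof}
Two different weight vectors for which these sums agree can be written as $N$
and
\[
N'=(N_1-x,\dots,N_{d-1}-x,N_d+x),\qquad 0<x<N_1.
\]
They have the same $s$. We show that $V(N')>V(N)$. Put $\rho_j=N_j/N_{d-1}$.
Rescaling $u$ in \eqref{vol} gives $sV(N)=\int_\RR fg\,du$, where
\[
f(u)=\frac{1+\rho_d}{\pi(1+u^2)(1+\rho_d^2u^2)},\qquad
g(u)=\prod_{j\le d-2}\frac1{1+\rho_j^2u^2}.
\]
By partial fractions $\int_\RR f\,du=1$. Define $\tilde\rho_j$, $\tilde f$ and
$\tilde g$ in the same way from $N'$. For $j\le d-2$ we have
$\tilde\rho_j\le\rho_j$, so $\tilde g\ge g$. On the other hand
$\tilde\rho_d>\rho_d$, so $\tilde f/f$ is strictly decreasing in $|u|$. As $f$
and $\tilde f$ have the same integral, there is a $u_0>0$ such that
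$\tilde f-f$ is positive for $|u|<u_0$ and negative for $|u|>u_0$. The function
$g-g(u_0)$ has the same signs. Therefore
\[
sV(N')-sV(N)\ge\int_\RR(\tilde f-f)\,g\,du
=\int_\RR(\tilde f-f)\bigl(g-g(u_0)\bigr)\,du>0.\qedhere
\]
\end{proof}

\section{Hearing weighted projective spaces of low dimension}

We can now prove the main result. Parts (1) and (2) are the theorem of
\cite{GUW}, and (3) sharpens it.

\begin{theorem}\label{main}
Let the weights be pairwise relatively prime positive integers.
\begin{enumerate}
\item For $d=3$ the spectrum determines the weights.
\item For $d=4$ the spectrum determines the multiset $\{N_j+N_k:j<k\}$, and at
most two weight vectors share this multiset.
\item For $d=4$ the spectrum in fact determines the weights.
\end{enumerate}
\end{theorem}

By Proposition \ref{basic} we may treat distinct and repeated weights
separately. In \S\S\ref{three} and \ref{four} the weights are distinct, as
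they must be if they all exceed $1$.

\subsection{The case $d=3$}\label{three}
The two largest elements of $\Sigma$ are $N_2+N_3$ and $N_1+N_3$. By Lemma
\ref{mono}, these and $V$ determine the weights.

\subsection{The case $d=4$}\label{four}
Put $a=N_1+N_4$ and $b=N_2+N_3$. The six sums are ordered as follows:
\begin{equation}\label{order}
\begin{split}
N_3+N_4>N_2+N_4&>\max(a,b)\\
&\ge\min(a,b)>N_1+N_3>N_1+N_2.
\end{split}
\end{equation}
The set $\Sigma$ consists of the values in an initial segment of this list,
and it contains $a$. So one hears $N_3+N_4$, $N_2+N_4$ and $\max(a,b)$.

Suppose that $N'\ne N$ gives the same spectrum, and let $a',b'$ be its middle
sums. Then $a'\neq a$, by Lemma \ref{mono}. Also $b'\ne b$: otherwise the
pairwise sums of the last three weights would agree, hence those weights would
agree, and $V$ would force $N_1'=N_1$. But $\max(a,b)=\max(a',b')$. After
exchanging $N$ and $N'$ if necessary, we therefore have
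\[
b<a=b',\qquad a'<b'.
\]
Now $a'$ lies in $\Sigma$, and by \eqref{order} for $N'$ it is the fourth
largest element of $\Sigma$. By \eqref{order} for $N$, that element is $b$.
Thus $a'=b$, and the four largest sums of $N$ and $N'$ agree. So does the total
$a+b$ of the weights. Subtracting the two largest sums from the total gives the
two smallest, so all six sums agree.

Given the six sums, $b$ is one of the two middle ones and $a$ is the other.
Each choice determines $N_2,N_3,N_4$ and then $N_1$. This proves (2).

For (3), let $e_1,\dots,e_4$ be the elementary symmetric functions of the
weights, and let $P$ be the product of the six sums. In \S\ref{formula} we check
that, for any four positive weights,
\begin{equation}\label{closed}
e_1V=1+\frac{e_3^2}{P},\qquad P=e_1e_2e_3-e_1^2e_4-e_3^2.
\end{equation}
The six sums add up to $3e_1$ and their squares add up to $3e_1^2-4e_2$. So by
(2) one hears $e_1$, $e_2$ and $P$. The first identity now gives $e_3$ and the
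second gives $e_4$. These determine the weights.

\subsection{The case of repeated weights}
Only the weight $1$ can be repeated. If it occurs $\mu\ge2$ times, then
$h_2=d+\mu(\mu-1)$ by \eqref{h2}, so one hears $\mu$. If $\mu\ge d-1$, at most
one weight is unknown, and $V$ determines it.

There remains $N=(1,1,N_3,N_4)$ with $1<N_3<N_4$. Here $s$ is the sum of just
one pair, so by Lemma \ref{poles} it is the largest resonant integer. With
$p=N_3N_4$, the first identity in \eqref{closed} becomes
\[
(s+2)V=1+\frac1{2s}\Bigl(\frac{s+2p}{1+s+p}\Bigr)^2.
\]
The right side is strictly increasing in $p$. So one hears $s$ and $p$, and
with them $N_3$ and $N_4$. Finally, the argument that six sums allow at most
two weight vectors only uses \eqref{order} with weak inequalities, so it covers
repeated weights too. This completes the proof of Theorem \ref{main}. \qed

\subsection{Remarks}
The volume cannot be left out of the argument. The weights $(5,9,13,17)$ and
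$(3,7,11,19)$ have the sums
\[
14,18,22,22,26,30\qquad\text{and}\qquad10,14,18,22,26,30,
\]
and hence the same set $\Sigma$. They even have the same set of divisors of
sums. It is Lemma \ref{mono}, with $x=2$, that tells them apart.

Lemmas \ref{poles} and \ref{mono} hold for every $d\ge3$. For $d\ge5$, however,
we have not excluded cancellation in \eqref{residue} when several pairs have
the same sum, and we make no claim that the weights can always be heard.

\appendix
\section{}

\subsection{A closed formula for $V$ when $d=4$}\label{formula}
Both identities in \eqref{closed} are known. The second is a case of Orlando's
formula, and a formula for $V$ in every dimension is given in
\cite[Theorem 5.1]{HS}. Here are direct proofs.

The symmetric form $e_1e_2e_3-e_1^2e_4-e_3^2$ has degree six and vanishes when
$N_1=-N_2$, so it is a constant multiple of $P$. Both equal $64$ at
$(1,1,1,1)$, which proves the second identity.

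For the first, let
\[
q(u)=\prod_{j=1}^4(1+iN_ju)=1-e_2u^2+e_4u^4+i(e_1u-e_3u^3),
\]
and put $I_m=\frac1\pi\int_\RR u^m|q(u)|^{-2}\,du$, so that $I_0=V$. The zeros
of $q$ lie in the upper half-plane. Closing the contour in the lower one, we
find
\[
\int_\RR\frac{du}{q}=0,\qquad\int_\RR\frac{u\,du}{q}=0,\qquad
\mathrm{p.v.}\!\int_\RR\frac{du}{uq}=-i\pi.
\]
Since $1/q=\bar q/|q|^2$, these equations say that
\[
I_0-e_2I_2+e_4I_4=0,\qquad e_1I_2-e_3I_4=0,\qquad e_1I_0-e_3I_2=1.
\]
Eliminating $I_0$ and $I_4$ gives $I_2=e_3/P$. The third equation is then the
required identity.

\subsection{The Laplace--Beltrami operator}
The circle orbits do not all have the same length in general, so the
Laplace--Beltrami operator $L$ of the quotient metric differs from the operator
used above by a first-order term. The proof of Theorem \ref{main} used only
$H$. The theorem therefore holds for $L$ as well, by the following result.

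\begin{proposition}
For a given $d$, the spectrum of $L$ determines $H$.
\end{proposition}

\begin{proof}
A free orbit through $z$ has length
$\ell(z)=2\pi(\sum_jN_j^2|z_j|^2)^{1/2}$. This is a smooth, positive, invariant
function on the whole sphere. The Rayleigh quotient of $L$ is
$\int|\nabla f|^2\ell^{-1}\big/\int f^2\ell^{-1}$, where $f$ is invariant and
the integrals are over the sphere. Put $\psi=\frac12\log\ell$ and $f=e^\psi g$.
Integration by parts turns the quotient into
\[
\frac{\int\bigl(|\nabla g|^2+Wg^2\bigr)}{\int g^2},\qquad
W=|\nabla\psi|^2-\operatorname{div}\nabla\psi.
\]
By the min-max principle, corresponding eigenvalues of $L$ and of the operator
of \S2 differ by at most $\max|W|$. Since $\lambda_{m+1}-\lambda_m>2m$, for all
large $m$ the number of eigenvalues of $L$ below $\lambda_m+m$ is
\[
\sum_{i\le m}(h_i-h_{i-2})=h_m+h_{m-1}.
\]

Now $h_m$ counts the integer points in the $m$th dilate of the rational
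polytope
\[
\Bigl\{(\alpha,\beta)\in\RR_{\ge0}^{2d}\ :\
\sum_j(\alpha_j+\beta_j)=1,\ \ \sum_jN_j(\alpha_j-\beta_j)=0\Bigr\}.
\]
Ehrhart's theorem \cite[\S4.6]{St} says that such a count is given, for all
$m\ge1$, by a polynomial in $m$ with periodic coefficients. Hence the values of
$h_m+h_{m-1}$ for large $m$ determine its values for all $m\ge2$. As $h_0=1$
and $h_1=0$, they determine every $h_m$.
\end{proof}

\end{document}
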